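# Spectral asymptotics for singular Green operators with measurable coefficients and rough boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be the difference of the inverses of the Neumann and Dirichlet realizations of a coercive elliptic system of order $2m$, with bounded measurable complex coefficients, on a Sobolev extension domain $\Omega\subset\mathbb R^n$. We prove the Weyl formula $s_j(G)\sim c\,j^{-2m/(n-1)}$ under two hypotheses: the leading coefficients have boundary values almost everywhere, and the Minkowski content of $\partial\Omega$ is finite and equals the perimeter. All Lipschitz domains and all NTA domains of finite perimeter are covered. Neither hypothesis can be omitted, and for selfadjoint problems with thick boundary the second one is necessary and sufficient. The boundary term in the Dirichlet resolvent is treated without the extension property. We also prove the Weyl formula for general, not necessarily selfadjoint, singular Green operators on smooth domains whose symbols are only bounded and measurable in $x$.

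## Introduction

Let $A$ be an elliptic operator of order $2m$ on $\Omega\subset\mathbb R^n$. The effect of the boundary on its inverse is measured by the two singular Green terms
$$G=A_{\rm Neu}^{-1}-A_{\rm Dir}^{-1},\tag{i}$$
$$G=(A^{-1})_+-A_{\rm Dir}^{-1},\tag{ii}$$
where $(A^{-1})_+$ is the inverse on $\mathbb R^n$, truncated to $\Omega$. Upper estimates of their $s$-numbers go back to Birman [B62]. For smooth data, Grubb [G74], [G84] and Birman–Solomyak [BS79] obtained the Weyl formula
$$s_j(G)\,j^{2m/(n-1)}\to W^{2m/(n-1)},\tag{iii}$$
where $W$ is an integral over the boundary. Suslina [S85] treated selfadjoint variational problems of this type on piecewise smooth domains, and a mixed problem is studied in [G11].

The closest earlier work is Grubb [G14]. It proves (iii) for scalar second-order operators with coefficients in $W^1_q$, $q>n$, on domains of class $B^{3/2}_{q_1,2}$, $q_1>2(n-1)$; such domains are $C^{1+\varepsilon}$. It also proves a Weyl formula for general singular Green operators that are selfadjoint, nonnegative and Hölder continuous in $x$.

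Later work has dealt with neighbouring problems. The Steklov problem was settled on rough surfaces by Karpukhin–Lagacé–Polterovich [KLP23], and on Lipschitz domains, for real symmetric coefficients continuous at the boundary, by Rozenblum [R23]. Differences of Robin resolvents with rough weights and smooth interior coefficients are treated in [R26]. I know of no earlier proof of (iii) on general Lipschitz domains.

We prove (iii) for nonselfadjoint systems of any order, assuming that the leading coefficients have boundary values almost everywhere and that
$$\lim_{h\to0}\frac{|\{x:\operatorname{dist}(x,\partial\Omega)<h\}|}{2h}=\operatorname{Per}(\Omega)<\infty .\tag{iv}$$
In case (i), $\Omega$ is also required to be an extension domain. For (i) we then test the hypotheses:

- Finite perimeter is always necessary. On NTA domains it is equivalent to (iv).
- For selfadjoint problems, (iii) is equivalent to (iv) if the boundary is thick. When $2m>n$, every boundary is thick.
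- On Lipschitz domains, (iii) holds for bounded coefficients in $BV$, or in $W^s_q$ with $sq>1$. It can fail on a ball when $sq=1$, $q>1$.

The proof introduces a large parameter, which localizes the resolvents, and computes traces of powers by blowing up at almost every boundary point. Several known devices enter. Section 2 combines the piecewise polynomial approximation of [BS67] with an iteration of Caccioppoli's inequality in the manner of Bebendorf–Hackbusch [BH03]. Section 3 uses the Combes–Thomas estimate [CT73] and Mosco's notion of convergence of forms. Section 4 uses the classical moment method for Szegő theorems. Flatness at most boundary points was exploited for heat traces by Brown [Br93].

*Contents.* Section 1 defines the operators, and Section 2 gives upper estimates for arbitrary measurable coefficients. Section 3 studies blow-up limits. The main result, Theorem 4.2, is proved in Section 4, and the converse results in Section 5. Section 6 removes selfadjointness and Hölder continuity from the theorem of [G14] on general singular Green operators.

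## 1. Preliminaries

### 1.1 Notation

Let $n\ge2$, $m\ge1$ and $p=(n-1)/(2m)$. Functions take values in $\mathbb C^N$. The set $\Omega\subset\mathbb R^n$ is open, with compact nonempty boundary $\Sigma$. For $F\subset\mathbb R^n$ put $F(r)=\{y:\operatorname{dist}(y,F)<r\}$. We write $\|\cdot\|_s$ for $H^s$-norms, $\|\cdot\|_F$ for the $L_2(F)$-norm, and $\nabla^mu=(\partial^\alpha u)_{|\alpha|=m}$. The Schatten classes are denoted $\mathfrak C_q$.

For a bounded operator $X$, let $\mathcal N(t;X)$ be the least rank of an operator $X'$ with $\|X-X'\|\le t$. For compact $X$ this is the number of $s_j(X)>t$. The Ky Fan inequalities are
$$\mathcal N(s+t;X+Y),\ \ \mathcal N(st;XY)\ \le\ \mathcal N(s;X)+\mathcal N(t;Y).\tag{1.1}$$
The relation $t^p\mathcal N(t;X)\to W$ for $t\to0$ is equivalent to $s_j(X)j^{1/p}\to W^{1/p}$.

### 1.2 The boundary terms

We treat two cases together:

- **(N)** $U=\Omega$, where $\Omega$ is connected and has a bounded linear extension operator $E:H^m(\Omega)\to H^m(\mathbb R^n)$.
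- **(F)** $U=\mathbb R^n$ and $E=I$, with no further condition on $\Omega$.

On $V=H^m(U)$ we are given a coercive form
$$a(u,v)=\sum_{|\alpha|,|\beta|\le m}\int_U\langle a_{\alpha\beta}\partial^\beta u,\partial^\alpha v\rangle\,dx,\qquad \operatorname{Re}a(u,u)\ge\kappa\|u\|_m^2,\quad\kappa>0,\tag{1.2}$$
with measurable matrix coefficients. The leading part $a^0=(a_{\alpha\beta})_{|\alpha|=|\beta|=m}$ is bounded. The other coefficients, extended by zero, are assumed to satisfy, for each $\varepsilon>0$,
$$\big\||a_{\alpha\beta}|\,w\big\|_0\le\varepsilon\|\nabla w\|_0+C_\varepsilon\|w\|_0,\qquad w\in H^1(\mathbb R^n).\tag{1.3}$$
This holds in $L_q+L_\infty$ for $q>n$.

For compact $D\subset\Sigma$, let $V_D$ be the closure in $V$ of $C_0^\infty(\mathbb R^n\setminus D)|_U$; thus $V_\emptyset=V$. Let $J:V\to L_2(U)$ be the embedding. For $\lambda\ge0$, let $R_D(\lambda):V^*\to V_D\subset V$ be the Lax–Milgram solution operator for $a+\lambda(\cdot,\cdot)$ on $V_D$. Put
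$$T_D(\lambda)=JR_D(\lambda)J^*,\qquad G_D(\lambda)=1_\Omega\big(T_\emptyset(\lambda)-T_D(\lambda)\big)1_\Omega .$$
We omit $\lambda$ when it is $0$, and write $G=G_\Sigma$. Then $G$ is the operator (i) in case (N), and (ii) in case (F). Other sets $D$ give mixed problems. Operators in $L_2(U)$ are extended by zero to $L_2(\mathbb R^n)$.

Coercivity gives
$$\|\lambda T_D(\lambda)\|\le1,\qquad \|JR_D(\lambda)\|,\ \|R_D(\lambda)J^*\|\le(\kappa\lambda)^{-1/2},\tag{1.4}$$
and the resolvent identity gives
$$T_{D'}(\lambda)-T_D(\lambda)=(1-\lambda T_D(\lambda))\,(T_{D'}-T_D)\,(1-\lambda T_{D'}(\lambda)).\tag{1.5}$$

**Remark 1.1.** The Neumann-type conditions of [G14], which contain a first-order tangential operator, are included. Let $m=1$, let $\Omega$ be Lipschitz with interior normal $\nu$, and let $f$ be continuous and compactly supported, with $\nabla f$ satisfying (1.3). The boundary forms
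$$\int_\Sigma f(\nu_j\partial_k-\nu_k\partial_j)u\,\bar v=\int_\Omega\big(\partial_ju\,\partial_k(f\bar v)-\partial_ku\,\partial_j(f\bar v)\big),\qquad \int_\Sigma f\nu_ju\bar v=-\int_\Omega\partial_j(fu\bar v)$$
can then be absorbed in (1.2).

Such functions $f$ form an algebra. In [G14], the coefficients of the tangential operator have extensions in $W^1_q$, $q>n$. In graph coordinates, $\nu$ has a continuous extension with gradient in $L_2(\mathbb R;L_{q_1}(\mathbb R^{n-1}))$, $q_1>2(n-1)$. This gradient multiplies $H^{s}$ into $L_2$ for some $s<1$ ([AGW14], Sect. 2.1), so it satisfies (1.3). It remains to write the $k$-th tangential derivative as $\sum_j\nu_j(\nu_j\partial_k-\nu_k\partial_j)$, and $1$ as $\sum_j\nu_j^2$.

### 1.3 Rescaling

By [HKT08], Theorem 2, an extension domain satisfies
$$|\Omega\cap B(x,r)|\ge cr^n\quad\text{for }x\in\overline\Omega,\ 0<r\le1.\tag{1.6}$$

**Lemma 1.2.** *For $0<h\le1$ there is a linear extension operator $E_h:V\to H^m(\mathbb R^n)$ with*
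$$\sum_{|\alpha|\le m}h^{|\alpha|}\|\partial^\alpha E_hu\|_0\le C\big(h^m\|u\|_m+\|u\|_0\big).$$

*Proof.* In case (F), use the Fourier transform. In case (N), let $B=B(z,2h)$ with $z\in\Omega$. By (1.6), the norms $\|\cdot\|_B$ and $\|\cdot\|_{B\cap\Omega}$ are uniformly equivalent on polynomials of degree $<m$. Subtracting such a polynomial from $Eu$ and using Poincaré's inequality, we get
$$\sum_{|\alpha|\le m}h^{|\alpha|}\|\partial^\alpha Eu\|_B\le C\big(h^m\|\nabla^mEu\|_B+\|u\|_{B\cap\Omega}\big).$$
Square this and sum over a maximal $h$-separated set of points $z\in\Omega$. The balls cover $\Omega(h)$ with bounded overlap. Now take $E_hu=\chi Eu$, where $\chi=1$ on $\Omega$, $\operatorname{supp}\chi\subset\Omega(h)$ and $|\partial^\alpha\chi|\le Ch^{-|\alpha|}$. ∎

Write $F^{x,h}=(F-x)/h$. Let $a^{x,h}$ be the form on $U^{x,h}$ with coefficients $h^{2m-|\alpha|-|\beta|}a_{\alpha\beta}(x+hy)$. Fix $0<\mu\le1$. By (1.2), (1.3) and Lemma 1.2, the following hold uniformly in $x\in\mathbb R^n$ and $0<h\le1$:

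- The spaces $H^m(U^{x,h})$ have bounded extension operators.
- The form $a^{x,h}+\mu$ is bounded and coercive on $H^m(U^{x,h})$, and $\operatorname{Re}a^{x,h}(u,u)\ge\kappa\|\nabla^mu\|_0^2$.
- The lower-order coefficients are bounded as multipliers $H^1\to L_2$, with norms tending to $0$ for $h\to0$.

Let $\rho_D$ be the solution operator in $L_2$ for $a^{x,h}+\mu$ on the rescaled space $V_D$, and put
$$\Gamma^{x,h}=1_{\Omega^{x,h}}(\rho_\emptyset-\rho_D)1_{\Omega^{x,h}} .$$
Rescaling makes this operator unitarily equivalent to $\Gamma_h=h^{-2m}G_D(\mu h^{-2m})$.

## 2. Upper spectral estimates

In this section $D\neq\emptyset$, and for some $0<d\le n$,
$$|D(r)|\le Cr^{n-d}\quad\text{for }0<r\le1.\tag{2.1}$$
This always holds with $d=n$. Let $Z=\{u\in V:a(u,v)=0\text{ for all }v\in V_D\}$.

**Proposition 2.1.** *For $0<\ell\le1$ there is a closed subspace $Z_\ell\subset Z$ of codimension at most $C\ell^{-d}$ such that*
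$$|(u,v)_{L_2(U)}|\le C\ell^{2m}\|u\|_m\|v\|_m\quad\text{for }u\in Z_\ell,\ v\in V.$$

*Proof.* Let $\varrho=\operatorname{dist}(\cdot,D)$ and $r_k=2^k\ell$, and let $k_0$ be the largest $k$ with $r_k\le1$. Define the layers
$$S_0=U\cap\{\varrho<r_1\},\qquad S_k=U\cap\{r_k\le\varrho<r_{k+1}\}\quad(k\ge1).$$
Put $\chi_0=1$. For $k\ge1$ choose a real smooth $\chi_k$ that is $0$ near $\{\varrho\le r_{k-1}\}$ and $1$ near $\{\varrho\ge r_k\}$, with $|\partial^\alpha\chi_k|\le Cr_k^{-|\alpha|}$. Then $w_k=E(\chi_ku)$ equals $u$ near $S_k$ in $U$.

Let $0<\theta<1$, and let $\mathcal Q_k$ consist of the cubes of a grid of side $\theta r_k$ that meet $S_k$. Define $Z_\ell$ by requiring, for $0\le k\le k_0$ and $Q\in\mathcal Q_k$, that $w_k$ be orthogonal to the polynomials of degree $<m$ both in $L_2(Q)$ and in $L_2(Q\cap S_k)$. By (2.1), there are at most $C\theta^{-n}\sum_kr_k^{-d}\le C_\theta\ell^{-d}$ conditions. They imply
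$$\|\partial^\alpha w_k\|_Q\le C(\theta r_k)^{m-|\alpha|}\|\nabla^mw_k\|_Q,\qquad|\alpha|\le m.\tag{2.2}$$

Let $u\in Z_\ell$, $k\le k_0$ and $\chi=\chi_{k+1}$. Since $\chi^2u\in V_D$,
$$\kappa\|\chi u\|_m^2\le|a(\chi u,\chi u)-a(u,\chi^2u)|.$$
The terms without derivatives of $\chi$ cancel. Each remaining term is bounded by
$$Cr_k^{-l}\int_{S_k}|a_{\alpha\beta}|\,|\partial^{\beta'}w_k|\,|\partial^{\alpha'}w_k|,\qquad l=|\alpha|+|\beta|-|\alpha'|-|\beta'|\ge1,$$
where $\alpha'\le\alpha$ and $\beta'\le\beta$. For a leading coefficient, (2.2) bounds this by $C\theta^l\|\nabla^mw_k\|_0^2$.

The same bound holds for a lower-order coefficient. Indeed, (1.3) and extension from cubes give
$$\||a_{\alpha\beta}|w\|_Q\le C\big(\|\nabla w\|_Q+(\theta r_k)^{-1}\|w\|_Q\big).$$
We apply this to a derivative of $w_k$ of order $<m$, and use (2.2) together with $2m-1-|\alpha'|-|\beta'|\ge l$.

Thus $\|\chi_{k+1}u\|_m^2\le C\theta\|\chi_ku\|_m^2$, with $C$ independent of $\theta$, $k$ and $\ell$. Fix $\theta$ with $C\theta\le2^{-6m}$. Then
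$$\|\chi_ku\|_m\le2^{-3mk}\|u\|_m\quad\text{for }k\le k_0+1.$$

In the scalar product over $Q\cap S_k$ we may subtract from $Ev$ its best polynomial approximation on $Q$. By (2.2) and Poincaré's inequality,
$$|(u,v)_{L_2(S_k)}|\le Cr_k^{2m}\|\nabla^mw_k\|_0\|\nabla^mEv\|_0\le C2^{-mk}\ell^{2m}\|u\|_m\|v\|_m .$$
Sum over $k\le k_0$. On the rest of $U$, the $L_2$-norm of $u$ is at most $\|\chi_{k_0+1}u\|_m\le\ell^{3m}\|u\|_m$. ∎

**Theorem 2.2.** *Under (2.1) one has, uniformly in $\lambda\ge0$,*
$$s_j(G_D(\lambda))\le Cj^{-2m/d},\qquad s_j(G_D-G_D(\lambda))\le C\lambda^{1/2}j^{-3m/d}.\tag{2.3}$$

*Proof.* Let $A:V\to V^*$ be the operator of $a$. The bounded operator $\Pi=I-R_DA$ maps $V$ into $Z$ and vanishes on $V_D$. Proposition 2.1, first with $v=u$ and then with general $v$, gives
$$s_j(J\Pi)\le Cj^{-m/d},\qquad s_j(J^*J\Pi)\le Cj^{-2m/d}.$$
The same holds for $\Pi'=I-R_D^*A^*$, which belongs to the adjoint form. Since $R_DAR_D=R_D$,
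$$\Delta:=T_\emptyset-T_D=(J\Pi)\,R_\emptyset\,(J\Pi')^* .$$
The first estimate follows from (1.1), (1.4) and (1.5). By (1.5), $G_D-G_D(\lambda)$ is the truncation to $\Omega$ of
$$\lambda T_D(\lambda)\Delta+(1-\lambda T_D(\lambda))\,\Delta\,\lambda T_\emptyset(\lambda).$$
Here
$$\lambda T_D(\lambda)\Delta=\lambda JR_D(\lambda)\,(J^*J\Pi)R_\emptyset(J\Pi')^*,\qquad \Delta\,\lambda T_\emptyset(\lambda)=(J\Pi)R_\emptyset(J^*J\Pi')^*\,\lambda R_\emptyset(\lambda)J^* ,$$
so the second estimate follows from (1.1) and (1.4). ∎

## 3. Blow-up at the boundary

In this section $0<\mu\le1$ and an integer $k\ge n$ are fixed.

### 3.1 The model problem

Let $\nu$ be a unit vector and $\mathbb H=\{y:y\cdot\nu>0\}$. Put $U_\infty=\mathbb H$ and $I=\mathbb R_+$ in case (N), and $U_\infty=\mathbb R^n$ and $I=\mathbb R$ in case (F). Let $b$ be an array of leading coefficients that is constant on $\mathbb H$ and constant on $U_\infty\setminus\mathbb H$. Let $\mathfrak b$ be its form on $H^m(U_\infty)$. We call $(b,\nu)$ *admissible* if
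$$|b|\le\|a^0\|_{L_\infty}\quad\text{and}\quad\operatorname{Re}\mathfrak b(u,u)\ge\tfrac\kappa2\|\nabla^mu\|_0^2 .$$

For admissible $(b,\nu)$, tangential Fourier transformation gives forms $\mathfrak b_\xi$ on $H^m(I)$, $\xi\perp\nu$, with
$$\operatorname{Re}\mathfrak b_\xi(u,u)\ge c\sum_{l\le m}|\xi|^{2(m-l)}\|u^{(l)}\|_0^2 .$$
For $\xi\ne0$, let $g_\mu(\xi)$ be the truncation to $L_2(\mathbb R_+)$ of the difference of the solution operators for $\mathfrak b_\xi+\mu$ on $H^m(I)$ and on $H_0^m(I\setminus\{0\})$. For $\mu=0$ this is the usual principal boundary symbol operator. With $C$ independent of $\mu$,
$$\operatorname{rank}g_\mu(\xi)\le mN,\qquad\|g_\mu(\xi)\|\le\frac C{\mu+|\xi|^{2m}},\qquad\|g_\mu(\xi)-g_0(\xi)\|\le\frac{C\mu}{|\xi|^{4m}}.\tag{3.1}$$
Define
$$c(b,\nu)=\frac1{(n-1)(2\pi)^{n-1}}\int_{|\xi|=1}\operatorname{tr}|g_0(\xi)|^p\,d\omega,\qquad M_k(b,\nu)=\frac1{(2\pi)^{n-1}}\int_{\nu^\perp}\operatorname{tr}|g_\mu(\xi)|^{2k}d\xi .$$
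Both are bounded, and continuous in $b$, on the admissible set. Off that set we put $g_\mu$, $c$ and $M_k$ equal to $0$. By homogeneity,
$$(2\pi)^{1-n}\int\mathcal N(s;g_0(\xi))\,d\xi=s^{-p}c(b,\nu).\tag{3.2}$$

For example, let $m=N=1$ and let $b$ be a positive scalar. In case (N), $g_0(\xi)$ has kernel $e^{-|\xi|(s+t)}/(b|\xi|)$. Hence, with $v_{n-1}$ the volume of the unit ball in $\mathbb R^{n-1}$,
$$c(b,\nu)=v_{n-1}(2\pi)^{1-n}(2b)^{-(n-1)/2}.\tag{3.3}$$

Let $\Gamma_\infty$ be defined like $\Gamma^{x,h}$, from $\mathfrak b+\mu$, $\mathbb H$ and the Dirichlet set $\partial\mathbb H$. It is the tangential Fourier multiplier with symbol $g_\mu(\xi)$. Let $Q_0$ be the unit cube centred at $0$; below, $Q$ and $Q'$ are translates of $Q_0$.

By Plancherel's theorem, $\tau_\infty(Q):=\operatorname{tr}(1_Q|\Gamma_\infty|^{2k}1_Q)$ equals $\int_Qf(y\cdot\nu)\,dy$ for a function $f\ge0$ with $\int_{\mathbb R}f=M_k(b,\nu)$. Therefore, when $e\cdot\nu>0$,
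$$\int_{\mathbb R}\tau_\infty(se+Q_0)\,(e\cdot\nu)\,ds=M_k(b,\nu).\tag{3.4}$$

### 3.2 Local traces

**Lemma 3.1.** *There are $C,\delta>0$, independent of $x$ and $h$, such that $\Gamma=\Gamma^{x,h}$ satisfies*
$$s_j(1_Q\Gamma1_{Q'})\le Cj^{-m/n}e^{-\delta\operatorname{dist}(Q,Q')},\tag{3.5}$$
$$\tau^{x,h}(Q):=\operatorname{tr}(1_Q|\Gamma|^{2k}1_Q)\le Ce^{-\delta\operatorname{dist}(Q,D^{x,h})}.\tag{3.6}$$

*Proof.* Let $z$ be the centre of $Q'$, and let $\phi=\delta\langle y-z\rangle/(1+\varepsilon\langle y-z\rangle)$ with $0<\varepsilon,\delta\le1$. Its derivatives of orders $1,\dots,m$ are $O(\delta)$, so
$$|a^{x,h}(e^{-\phi}w,e^\phi w)-a^{x,h}(w,w)|\le C\delta\|w\|_m^2 .$$
Let $\rho$ be $\rho_\emptyset$ or $\rho_D$. Test the equation for $u=\rho1_{Q'}f$ with $e^{2\phi}u$. For small fixed $\delta$, coercivity gives $\|e^\phi u\|_m\le C\|f\|_0$. Letting $\varepsilon\to0$, we obtain
$$\|e^{\delta\langle y-z\rangle}\rho1_{Q'}f\|_m\le C\|f\|_0.\tag{3.7}$$
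Now (3.5) follows from the uniform extension property, since the embedding $H^m(Q)\to L_2(Q)$ has $s$-numbers $O(j^{-m/n})$.

Next, $\rho_\emptyset-\rho_D=\Pi\rho_\emptyset$, where $\Pi$ is defined as in the proof of Theorem 2.2, now for $a^{x,h}+\mu$. It is uniformly bounded and vanishes on the rescaled $V_D$. Hence $\Pi\rho_\emptyset=\Pi\chi\rho_\emptyset$, where $\chi$ is a cutoff with uniformly bounded derivatives, equal to $1$ near $D^{x,h}$ and supported in $D^{x,h}(1)$. Then (3.7) gives
$$\|\Gamma1_Q\|\le Ce^{-\delta\operatorname{dist}(Q,D^{x,h})} .$$

Insert the tiling by translates of $Q$:
$$\tau^{x,h}(Q)=\sum_{Q_1,\dots,Q_{2k-1}}\operatorname{tr}\big(1_Q\Gamma^*1_{Q_1}\Gamma1_{Q_2}\cdots\Gamma^*1_{Q_{2k-1}}\Gamma1_Q\big).\tag{3.8}$$
Since $2k-1>n/m$, we can estimate the first $2k-1$ blocks in $\mathfrak C_{2k-1}$ by (3.5), and the last one by $\|\Gamma1_Q\|$. Summation gives (3.6). ∎

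Suppose now that $\Omega$ has finite perimeter. Fix $x$ and a sequence $h_j\to0$, and mark the rescaled objects with the index $j$. Let $\sigma_j=|\nabla1_{\Omega_j}|$. Consider the following conditions:

- **(B1)** $1_{\Omega_j}\to1_{\mathbb H}$ in $L_{1,\rm loc}$.
- **(B2)** Each compact subset of $\mathbb R^n\setminus\partial\mathbb H$ is disjoint from $D_j$ for large $j$.
- **(B3)** $\sigma_j(B\setminus D_j)\to0$ for each ball $B$.
- **(B4)** $1_{U_j}a^0(x+h_j\cdot)\to1_{U_\infty}b$ in $L_{1,\rm loc}$.

**Proposition 3.2.** *Under (B1)–(B4), $\operatorname{Re}\mathfrak b(u,u)\ge\kappa\|\nabla^mu\|_0^2$, and $\tau_j(Q)\to\tau_\infty(Q)$ for every $Q$.*

*Proof.* The inequality follows by passing to the limit for $u\in C_0^\infty(\mathbb R^n)$.

Let $f_j\to f$ weakly in $L_2(\mathbb R^n)$, and let $u_j=\rho_jf_j$, where $\rho_j$ is either of the two solution operators. Along a subsequence, the extensions of $u_j$ converge to some $u$, weakly in $H^m(\mathbb R^n)$ and strongly in $H^{m-1}_{\rm loc}$. By (B1), (B4) and the decay of the lower-order coefficients,
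$$\mathfrak b(u,v)+\mu(u,v)_{L_2(U_\infty)}=(f,v)_{L_2(U_\infty)} .$$
For $\rho_\emptyset$ this holds for all $v\in C_0^\infty(\mathbb R^n)$. For $\rho_D$ it holds for all $v\in C_0^\infty(\mathbb R^n\setminus\partial\mathbb H)$, by (B2).

In the second case we must also verify the Dirichlet conditions. Without changing the limit, we may replace $u_j$ by the restriction of a function in $C_0^\infty(\mathbb R^n\setminus D_j)$. Let $w_j$ be a real component of one of its derivatives of order $<m$, and let $w$ be the corresponding component for $u$. For $\psi\in C_0^\infty(\mathbb R^n)$, the Gauss–Green formula and (B3) give
$$\Big|\int_{\Omega_j}\nu\cdot\nabla(\psi\arctan w_j)\,dy\Big|\le C\sigma_j(\operatorname{supp}\psi\setminus D_j)\to0 .$$
By (B1) and weak convergence in $H^1$, the integral tends to
$$\int_{\mathbb H}\nu\cdot\nabla(\psi\arctan w)\,dy=-\int_{\partial\mathbb H}\psi\arctan w .$$
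So $w$ has zero trace.

Thus $u$ is the unique solution of the model problem in both cases. With (B1), this shows that $\Gamma_jf_j\to\Gamma_\infty f$ in $L_{2,\rm loc}$ whenever $f_j\to f$ weakly. Since $1_Q\Gamma_\infty$ is compact, it follows that $\|1_Q(\Gamma_j-\Gamma_\infty)\|\to0$. By (3.5), each block in (3.8) then converges in $\mathfrak C_{2k}$, and the series is dominated uniformly in $j$. ∎

## 4. Asymptotic estimates

### 4.1 The geometric condition

Let $\Omega$ have finite perimeter. We use De Giorgi's structure theorem ([EG92], Sect. 5.7) in the following form. The measure $\sigma=|\nabla1_\Omega|$ is $\mathcal H^{n-1}$ restricted to the reduced boundary $\partial^*\Omega\subset\Sigma$. At each $x\in\partial^*\Omega$, (B1) holds with the interior normal $\nu(x)$, and $\sigma(B(x,h))=O(h^{n-1})$. Up to a null set, $\partial^*\Omega$ is a countable union of compact subsets of $C^1$ hypersurfaces to which $\nu$ is normal.

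Consequently, for compact $D\subset\Sigma$ and $\eta>0$ there are finitely many disjoint compact sets $K_i\subset D\cap\partial^*\Omega$ and unit vectors $e_i$ with the following properties. Each $K_i$ lies in a $C^1$ graph over $e_i^\perp$, $\nu$ is normal to this graph on $K_i$, and
$$e_i\cdot\nu\ge\tfrac12\ \text{ on }K_i,\qquad\sum_i\int_{K_i}e_i\cdot\nu\,d\sigma\ge\sigma(D)-\eta.\tag{4.1}$$
Put $K=\bigcup K_i$; then $\sigma(D\setminus K)\le\eta$. Let $\mathcal T_r=\bigcup_i\{x+se_i:x\in K_i,\ |s|<r\}\subset K(r)$. For small $r$,
$$\int_{\mathcal T_r}F\,dy=\sum_i\int_{K_i}\int_{-r}^rF(x+se_i)\,(e_i\cdot\nu(x))\,ds\,d\sigma(x).\tag{4.2}$$

Our geometric hypothesis is
$$\operatorname{Per}(\Omega)<\infty,\qquad\lim_{h\to0}\frac{|D(h)|}{2h}=\sigma(D).\tag{M}$$
Together with (4.1) and (4.2), it gives
$$\limsup_{r\to0}\frac{|D(r)\setminus\mathcal T_r|}{2r}\le\eta.\tag{4.3}$$

**Lemma 4.1.** *Under (M), every sequence $h_j\to0$ has a subsequence along which (B1)–(B3) hold at $\sigma$-almost every $x\in D$.*

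*Proof.* (B1) and (B3) hold at all $\sigma$-density points of $D$ in $\partial^*\Omega$. For (B2), let $R\ge1\ge\varepsilon>0$. Let $\mathcal B_h$ be the set of $x\in D\cap\partial^*\Omega$ for which some $y\in D\cap B(x,Rh)$ satisfies $|(y-x)\cdot\nu(x)|>3\varepsilon h$.

For small $h$, all $x,x'\in K$ with $|x-x'|\le3Rh$ satisfy $|(x'-x)\cdot\nu(x)|\le\varepsilon h$. So if $x\in K\cap\mathcal B_h$, the point $y$ has distance at least $2\varepsilon h$ from $K$. Hence
$$B(y,\varepsilon h)\subset O:=D(\varepsilon h)\setminus K(\varepsilon h).$$
By Fubini's theorem,
$$c(\varepsilon h)^n\sigma(K\cap\mathcal B_h)\le\int_O\sigma(K\cap B(z,2Rh))\,dz\le C(Rh)^{n-1}|O| .$$
Here $C$ does not depend on $K$, because for small $h$ each ball meets only one $K_i$. By (4.3), $\limsup_{h\to0}\sigma(\mathcal B_h)\le C_{R,\varepsilon}\eta$. As $\eta$ is arbitrary, $\sigma(\mathcal B_h)\to0$.

Choose the subsequence so that $\sigma(\mathcal B_{h_j})\le2^{-j}$ for $R=j$ and $\varepsilon=1/j$, and apply the Borel–Cantelli lemma. ∎

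### 4.2 The main theorem

For $x\in\partial^*\Omega$, let $b(x,h)$ be the mean of $a^0$ over $B(x,h)\cap\Omega$. In case (F), let it be the pair of means over $B(x,h)\cap\Omega$ and $B(x,h)\setminus\Omega$. Put
$$\operatorname{osc}(x,h)=h^{-n}\int_{B(x,h)\cap U}|a^0-b(x,h)|\,dy,$$
where each mean is used on its own side. We say that $a^0$ has the *boundary value* $b(x)$ at $x$ if $b(x,h)\to b(x)$ and $\operatorname{osc}(x,h)\to0$.

**Theorem 4.2.** *In case (N) or (F), let $a$ satisfy (1.2) and (1.3), and let $D$ satisfy (M).*

1° *If $\int_D\operatorname{osc}(x,h)\,d\sigma\to0$, then for $h\to0$,*
$$h^{n-1}\mathcal N(h^{2m};G_D)=\int_Dc(b(x,h),\nu(x))\,d\sigma(x)+o(1).\tag{4.4}$$

2° *If $a^0$ has boundary values $b(x)$ $\sigma$-almost everywhere on $D$, then*
$$\lim_{j\to\infty}s_j(G_D)\,j^{2m/(n-1)}=\Big(\int_Dc(b(x),\nu(x))\,d\sigma(x)\Big)^{2m/(n-1)}.\tag{4.5}$$

*Proof.* We may assume $D\ne\emptyset$. By (M), $|D(r)|\le C(r+r^n)$ for all $r>0$.

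*Step 1: moments.* Fix $\mu$ and $k\ge n$. We claim that
$$h^{n-1}\operatorname{tr}|\Gamma_h|^{2k}-\int_DM_k(b(x,h),\nu(x))\,d\sigma\to0.\tag{4.6}$$
It suffices to prove this along a subsequence of any given sequence $h_j\to0$. Choose the subsequence by Lemma 4.1, and also so that $\operatorname{osc}(x,Rh_j)\to0$ for almost every $x\in D$ and all $R\in\mathbb N$.

At almost every $x$, (B1) then gives $b(x,Rh_j)-b(x,h_j)\to0$. So (B4) holds along any further subsequence on which $b(x,h_j)$ converges. By Proposition 3.2, the limit is coercive with constant $\kappa$. Therefore $(b(x,h_j),\nu(x))$ is admissible for large $j$.

Put $F_h(y)=\operatorname{tr}(1_{y+hQ_0}|\Gamma_h|^{2k}1_{y+hQ_0})$. Then $F_h(x+hz)=\tau^{x,h}(z+Q_0)$. By Fubini's theorem and (3.6),
$$h^{n-1}\operatorname{tr}|\Gamma_h|^{2k}=h^{-1}\int F_h\,dy,\qquad 0\le F_h(y)\le Ce^{-\delta\operatorname{dist}(y,D)/h}.$$
Let $L\ge1$ and split the integral into three parts. The complement of $D(Lh)$ contributes at most $Ce^{-\delta L/2}$. By (4.3), the set $D(Lh)\setminus\mathcal T_{Lh}$ contributes at most $CL\eta+o(1)$. By (4.2), the set $\mathcal T_{Lh}$ contributes $\int_K\Phi_h\,d\sigma$, where
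$$\Phi_h(x)=\int_{-L}^L\tau^{x,h}(se_i+Q_0)\,(e_i\cdot\nu(x))\,ds\quad\text{for }x\in K_i .$$

Along any subsequence on which $b(x,h_j)$ converges, Proposition 3.2 lets us replace $\tau^{x,h_j}$ by $\tau_\infty$ in the limit. By (B2), $\tau_\infty$ inherits the decay (3.6) away from $\partial\mathbb H$. Hence (3.4) and the continuity of $M_k$ give
$$\limsup_{j}\big|\Phi_{h_j}(x)-M_k(b(x,h_j),\nu(x))\big|\le Ce^{-\delta L/2}$$
for almost every $x\in K$. These functions are uniformly bounded, so Fatou's lemma applies. The absolute value of the difference in (4.6) thus has upper limit at most $C(e^{-\delta L/2}+L\eta)$. Let $\eta\to0$, and then $L\to\infty$.

*Step 2: counting functions.* The functions
$$X_h(s)=h^{n-1}\mathcal N(s;\Gamma_h),\qquad Y_h(s)=(2\pi)^{1-n}\int_D\int\mathcal N(s;g_\mu(\xi))\,d\xi\,d\sigma ,$$
where $g_\mu$ is formed from $(b(x,h),\nu(x))$, are the tails of two measures on $(0,2/\mu]$. By (4.6), these measures multiplied by $s^{2n}$ have bounded mass, and their difference tends to $0$ on polynomials in $s^2$. By Weierstrass' theorem, the difference of the original measures tends to $0$ on each continuous function vanishing near $0$. Hence, for $0<s<s'$,
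$$X_h(s')\le Y_h(s)+o(1),\qquad Y_h(s')\le X_h(s)+o(1).\tag{4.7}$$

*Step 3: removal of $\mu$.* Let $W(h)$ be the integral in (4.4), and let $0<\varepsilon<1/4$. The constants in this step do not depend on $\mu$ or $\varepsilon$. By (1.1) and (2.3) with $d=n-1$,
$$X_h(1+\varepsilon)-\epsilon_1\le h^{n-1}\mathcal N(h^{2m};G_D)\le X_h(1-\varepsilon)+\epsilon_1,\qquad\epsilon_1=C(\mu^{1/2}/\varepsilon)^{2p/3}.$$
By (3.1), $\|g_\mu-g_0\|\le\varepsilon$ outside a ball of volume $C(\mu/\varepsilon)^{p/2}$, and the ranks are bounded. So (3.2) gives, for $s>\varepsilon$,
$$(s+\varepsilon)^{-p}W(h)-\epsilon_2\le Y_h(s)\le(s-\varepsilon)^{-p}W(h)+\epsilon_2,\qquad\epsilon_2=C(\mu/\varepsilon)^{p/2}.$$
Since $W(h)$ is bounded, these inequalities and (4.7) imply
$$\limsup_{h\to0}\big|h^{n-1}\mathcal N(h^{2m};G_D)-W(h)\big|\le C\varepsilon+\epsilon_1+\epsilon_2 .$$
Let $\mu\to0$, and then $\varepsilon\to0$. This proves 1°. Part 2° follows by dominated convergence, using the admissibility noted in Step 1. ∎

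**Remark 4.3.** Condition (M) holds in the following cases.

(a) $\Omega$ is Lipschitz, and $D\subset\Sigma$ is any compact set.

(b) $\Omega\subset\mathbb R^2$ is bounded by a rectifiable Jordan curve, and $D=\Sigma$.

(c) $\operatorname{Per}(\Omega)<\infty$, $D=\Sigma$, and both $\Omega$ and its complement occupy a fixed fraction of each ball $B(x,r)$ with $x\in\Sigma$, $r\le1$. NTA domains have this density property.

In (a) and (b), $\sigma=\mathcal H^{n-1}|_\Sigma$, and we apply [F69], 3.2.39: a compact Lipschitz image $F$ of a bounded subset of $\mathbb R^{n-1}$ satisfies $|F(h)|/2h\to\mathcal H^{n-1}(F)$. In (c), the relative isoperimetric inequality gives $\sigma(B(x,r))\ge cr^{n-1}$ on $\Sigma$. Then $\mathcal H^{n-1}(\Sigma\setminus\partial^*\Omega)=0$, and [AFP00], Theorem 2.104, gives the same limit for countably rectifiable compact sets with such a lower bound.

On a Lipschitz domain, boundary values exist almost everywhere for coefficients that are continuous, or in $BV$, or in $W^s_q$ with $sq>1$. In view of Remark 1.1, Theorem 4.2 contains the results on boundary terms in Theorems 5.2, 5.4 and 6.2 of [G14].

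## 5. Necessity of the hypotheses

In this section we are in case (N).

### 5.1 Lower estimates

We call $\Sigma$ *thick* if there are $\gamma\ge0$, with $\gamma>n-2m$, and $C$ such that the following holds. For each $x\in\Sigma$ and $0<r\le1$, the set $\Sigma\cap B(x,r)$ carries a probability measure $\vartheta$ with $\vartheta(B(y,r'))\le C(r'/r)^\gamma$ for all $y$ and $r'>0$. When $2m>n$, point masses show that every $\Sigma$ is thick.

**Lemma 5.1.** *Let $K\subset\Sigma$ be compact, possibly empty. Let $B(x_i,h)$, $i=1,\dots,M$, be disjoint balls with $h\le1$ and $\operatorname{dist}(x_i,K)\ge2h$. Assume either that*

(a) *$\Omega$ occupies between $1/3$ and $2/3$ of each ball, or that*

(b) *$\Sigma$ is thick and all $x_i\in\Sigma$.*

*Then $\mathcal N(ch^{2m};G-G_K)\ge cM$, with $c>0$ independent of $K$, $h$ and the balls.*

*Proof.* Take $\mu=1$ and rescale one of the balls to $B=B(0,1)$. Write $\Omega'$ and $\Sigma'$ for the rescaled sets, $\mathfrak a=a^{x_i,h}+1$ and $\Gamma=\rho_K-\rho_\Sigma$. Let $u\in C_0^\infty(B(0,2))$ equal a constant unit vector $e$ on $B$; then $u\in V_K$.

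For $\Lambda\ge1$, let $z\in V_K$ solve $\mathfrak a(z,\cdot)+\Lambda(z,\cdot)=\mathfrak a(u,\cdot)$ on $V_K$. Then $\|z\|_m\le C$ and $\|z\|_0\le C\Lambda^{-1/2}$. With $f=\Lambda z$ we have $\rho_Kf=u-z$. The function $w=\rho_\Sigma f$ satisfies $\mathfrak a(w,w)=\mathfrak a(u-z,w)$, so $\|w\|_m\le C$ independently of $\Lambda$.

Extend $v=\operatorname{Re}\langle w,e\rangle$ by zero to an element of $H^m(\mathbb R^n)$. We claim that $\zeta=\|v-1_{\Omega'}\|_B$ has a positive lower bound independent of $\Lambda$.

Following De Giorgi, use the truncation $\Theta(s)=\min(1,\max(0,3s-1))$. The set $B\cap\{1/3<v<2/3\}$ has measure at most $9\zeta^2$, so $\|\nabla\Theta(v)\|_{L_1(B)}\le C\zeta$. Also $|\Theta(v)-1_{\Omega'}|\le3|v-1_{\Omega'}|$. Poincaré's inequality in $L_1$ now gives
$$\min(|B\cap\Omega'|,|B\setminus\Omega'|)\le C\zeta .$$
This proves the claim in case (a).

In case (b), if $\zeta$ is small, this inequality and (1.6) give $\|1-v\|_B\le C\zeta^{1/2}$. Let $\vartheta$ be the thickness measure on $\Sigma'\cap B(0,\frac12)$, and choose $0<s<m$ with $n-2s<\gamma$. The energy of $\vartheta$ for the Bessel kernel of order $2s$ is bounded, so $\|\vartheta\|_{-s}\le C$. Let $\psi\in C_0^\infty(B)$ equal $1$ on $B(0,\frac12)$. Since $v$ is an $H^m$-limit of functions in $C_0^\infty(\Omega')$, interpolation gives
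$$1=\langle\vartheta,\psi(1-v)\rangle\le C\|\psi(1-v)\|_s\le C\zeta^{(1-s/m)/2}.$$
This proves the claim.

Now $\|\Gamma f\|_B\ge\zeta-C\Lambda^{-1/2}$ and $\|f\|_0\le C\Lambda^{1/2}$. Fixing a large $\Lambda$, we get $\|\Gamma^*1_B\|>2c_0$ for some $c_0>0$. Doing this for each ball gives orthonormal vectors $f_1,\dots,f_M$ with $\|\Gamma^*f_i\|\ge2c_0$.

Let $P$ be the spectral projection of $|\Gamma^*|$ for $(c_0,\infty)$. Since $\|\Gamma\|\le2$, we have $4c_0^2\le c_0^2+4\|Pf_i\|^2$. Hence $\operatorname{rank}P\ge\frac34c_0^2M$. Finally, $s_j(\Gamma)\le4h^{-2m}s_j(G-G_K)$ by (1.5). ∎

**Theorem 5.2.** *Let $a$ be any form satisfying (1.2) and (1.3).*

1° *One has $\liminf_{t\to0}t^p\mathcal N(t;G)\ge c\operatorname{Per}(\Omega)$ for some $c>0$. In particular, $s_j(G)j^{2m/(n-1)}\to\infty$ if the perimeter is infinite.*

2° *Let $\Sigma$ be thick and $0<d\le n$. Then $s_j(G)=O(j^{-2m/d})$ if and only if $|\Sigma(h)|=O(h^{n-d})$. If $|\Sigma(h)|\asymp h^{n-d}$, then $s_j(G)\asymp j^{-2m/d}$.*

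*Proof.* 1°. Let $\phi_h(y)$ be the fraction of $B(y,h)$ occupied by $\Omega$. Then $\Theta(\phi_h)\to1_\Omega$ in $L_{1,\rm loc}$. The gradient of $\Theta(\phi_h)$ is $O(1/h)$ and vanishes almost everywhere outside $\{1/3<\phi_h<2/3\}$. Take a maximal disjoint family of $M_h$ balls of radius $h$ centred in this set; their doubles cover it. Lower semicontinuity of the variation gives $\operatorname{Per}(\Omega)\le C\liminf h^{n-1}M_h$. Apply Lemma 5.1(a) with $K=\emptyset$.

2°. Lemma 5.1(b), applied to a maximal family, gives $\mathcal N(ch^{2m};G)\ge ch^{-n}|\Sigma(h)|$. Combine this with Theorem 2.2. ∎

### 5.2 The exact condition in selfadjoint cases

**Theorem 5.3.** *Let $\Sigma$ be thick and $\operatorname{Per}(\Omega)<\infty$. Let $a$ be symmetric, and let $a^0$ have boundary values $\sigma$-almost everywhere. Then (4.5) holds for $D=\Sigma$ if and only if $|\Sigma(h)|/2h\to\operatorname{Per}(\Omega)$.*

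*Proof.* Sufficiency is Theorem 4.2. Conversely, suppose that $t^p\mathcal N(t;G)\to W=\int_\Sigma c(b,\nu)\,d\sigma$. Choose $K$ as in (4.1), with $D=\Sigma$. By [F69], 3.2.39, $K$ satisfies (M). So Theorem 4.2 gives $t^p\mathcal N(t;G_K)\to W_K$, where $0\le W-W_K\le C\eta$.

The variational principle gives $0\le G_K\le G$. Hence
$$0\le X:=G_K(t+G_K)^{-1}\le Y:=G(t+G)^{-1}.$$
Jensen's inequality in an eigenbasis of $X$ gives $\operatorname{tr}Y^{n-1}X\ge\operatorname{tr}X^n$, and the same holds with $Y-X$ in place of $X$. Adding, we get McCarthy's inequality
$$\operatorname{tr}(Y-X)^n\le\operatorname{tr}Y^n-\operatorname{tr}X^n .$$
The right-hand side equals $\int_0^\infty\big(\mathcal N(ts;G)-\mathcal N(ts;G_K)\big)\,d(\tfrac s{1+s})^n$. Since $n>p$, dominated convergence gives
$$\limsup_{t\to0}t^p\operatorname{tr}(Y-X)^n\le C\eta .$$

Apply (1.1) to the identity $t(G-G_K)=(t+G)(Y-X)(t+G_K)$. For $R>1$,
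$$\mathcal N(t;G-G_K)\le2\mathcal N((R-1)t;G)+R^{2n}\operatorname{tr}(Y-X)^n .$$
Thus $\epsilon_K:=\limsup_{t\to0} t^p\mathcal N(t;G-G_K)$ is at most $2W(R-1)^{-p}+CR^{2n}\eta$. As $R$ is arbitrary, $\epsilon_K\to0$ for $\eta\to0$.

Let $r=\varepsilon h$ with $0<\varepsilon<1$. Take a maximal disjoint family of $M$ balls of radius $r$ centred in $\Sigma\setminus K(2r)$. Lemma 5.1(b) gives $M\le C(\epsilon_K+o(1))r^{1-n}$. Since $|\Sigma(h)|\le|K(h+2r)|+CMh^n$,
$$\limsup_{h\to0}\frac{|\Sigma(h)|}{2h}\le(1+2\varepsilon)\operatorname{Per}(\Omega)+C\epsilon_K\varepsilon^{1-n}.$$
Let $\eta\to0$, and then $\varepsilon\to0$. The lower limit is at least $\operatorname{Per}(\Omega)$, by (4.1) and (4.2). ∎

### 5.3 Two examples

**Example 5.4.** *Finite perimeter does not suffice.* Let $n-1\le d<n$. Let $F$ be the $n$-fold product of a self-similar Cantor set of dimension $d/n$, placed inside a ball $B$, and let $\Omega=B\setminus F$.

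The projections of $F$ on the coordinate hyperplanes are null sets. So $H^m(\Omega)=H^m(B)$, by absolute continuity on lines. Thus $\Omega$ is an extension domain of finite perimeter, and $\Sigma$ is thick with $\gamma=n-1$. Moreover $|F(h)|\asymp h^{n-d}$, so Theorem 5.2 gives $s_j(G)\asymp j^{-2m/d}$.

For $d>n-1$ the Weyl order is wrong. For $d=n-1$ the order is right, but Theorem 5.3 shows that (4.5) fails for symmetric forms with constant coefficients.

**Example 5.5.** *Boundary values cannot be omitted.* On the unit ball let $a(u,v)=\int(a^0\nabla u\cdot\nabla\bar v+u\bar v)\,dy$, with
$$a^0(y)=2+\sin\log\log\frac3{1-|y|^2}.$$
This coefficient is real analytic in $\Omega$. For $1<q<\infty$ it satisfies $\int|\nabla a^0|^q(1-|y|)^{q-1}dy<\infty$, so it lies in $W^{1/q}_q(\Omega)$ by the standard weighted embedding.

By dominated convergence, $\operatorname{osc}(x,h)\to0$ and $b(x,h)=2+\sin\log\log(1/h)+o(1)$. Hence (4.4) and (3.3) give
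$$h^{n-1}\mathcal N(h^2;G)=C_n\big(2+\sin\log\log(1/h)\big)^{-(n-1)/2}+o(1),\qquad C_n>0 .$$
So $s_j(G)j^{2/(n-1)}$ has no limit.

**Remark 5.6.** Suppose the density condition of Remark 4.3(c) holds and the coefficients have boundary values. Then finite perimeter is necessary and sufficient for (iii), also for nonsymmetric forms. Without that condition, I do not know the exact criterion when $a$ is nonsymmetric or $\Sigma$ is not thick.

## 6. General singular Green operators

Now let $\Omega$ be bounded and smooth, let $r>0$, and put $d=n-1$. We consider symbol-kernels $\tilde g(x',x_n,y_n,\xi')$ of order $-r$ and class $0$ that are measurable in $x'$ and smooth in the other variables. They are required to satisfy, uniformly in $x'$ and for all indices,
$$\|x_n^{i}\partial_{x_n}^{i'}y_n^{j}\partial_{y_n}^{j'}\partial_{\xi'}^\alpha\tilde g\|_{L_2(\mathbb R_+\times\mathbb R_+)}\le C\langle\xi'\rangle^{-r-i+i'-j+j'-|\alpha|}.\tag{6.1}$$
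With $\hat u$ the Fourier transform in $x'$, they define the operators
$$\operatorname{OPG}(\tilde g)u=(2\pi)^{-d}\int e^{ix'\cdot\xi'}\int_0^\infty\tilde g(x',x_n,y_n,\xi')\,\hat u(\xi',y_n)\,dy_n\,d\xi'.$$

We say that $\tilde g$ has principal part $\tilde g^0$ if $\tilde g-\tilde g^0$ satisfies (6.1) with a larger $r$, and
$$\tilde g^0(x',x_n/\lambda,y_n/\lambda,\lambda\xi')=\lambda^{1-r}\tilde g^0(x',x_n,y_n,\xi')\quad\text{for }\lambda\ge1,\ |\xi'|\ge1 .$$
Let $G$ be a finite sum of operators that have the form $\psi\operatorname{OPG}(\tilde g)\psi_1$ in boundary charts, with $\psi,\psi_1\in C_0^\infty$ and $\tilde g$ of this kind. We may take $\tilde g$ compactly supported in $x'$. The principal boundary symbol operator $g^0(x',\xi')$ of $G$ is formed pointwise, as in the smooth case.

Let $\sum_{l\ge0}\varphi_l(\xi')=1$ be a dyadic partition of unity, with $\operatorname{supp}\varphi_l\subset\{|\xi'|\le2^{l+1}\}$. The next lemma uses Laguerre expansions, as do [G84] and [G14].

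**Lemma 6.1.** *Let $\tilde g$ satisfy (6.1) and have compact support in $x'$. For $0<q\le1$, the operators $G_l=\operatorname{OPG}(\varphi_l\tilde g)$ satisfy*
$$\|G_l\|\le C2^{-lr},\qquad\|G_l\|_{\mathfrak C_q}^q\le C_q2^{l(d-rq)}.$$
*The constants depend on $\tilde g$ only through its support and the bounds in (6.1).*

*Proof.* By (6.1), the function $2^{l(r-1)}(\varphi_l\tilde g)(x',2^{-l}s,2^{-l}t,2^l\eta)$ is a Schwartz function of $(s,t,\eta)$, uniformly in $x'$ and $l$. It is supported in $|\eta|\le2$.

Expand it in Laguerre functions of $s$ and $t$, and in a Fourier series in $\eta\in[-\pi,\pi]^d$. Multiply the series by a cutoff $\chi(\eta)$ supported in the open cube and equal to $1$ for $|\eta|\le2$. The coefficients $c_\iota(x')$ decrease rapidly in $L_\infty$-norm.

Each term of the resulting expansion of $2^{lr}G_l$ is the tensor product of an operator of rank one and norm one with
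$$c_\iota(x')\,\psi_0(x')\chi(2^{-l}D_{x'})\,S_\iota .$$
Here $S_\iota$ is a translation and $\psi_0\in C_0^\infty$ is fixed. The operator $\chi(2^{-l}D_{x'})$ maps $L_2$ to $H^M$ with norm $O(2^{lM})$ for each $M$, so
$$s_j\big(\psi_0\chi(2^{-l}D_{x'})\big)\le C_M\min\big(1,(2^lj^{-1/d})^M\big).$$
Hence $\|\psi_0\chi(2^{-l}D_{x'})\|_{\mathfrak C_q}^q\le C2^{ld}$. Sum over $\iota$, using the subadditivity of $\|\cdot\|$ and of $\|\cdot\|_{\mathfrak C_q}^q$. ∎

**Theorem 6.2.** *For every $G$ as above,*
$$\lim_{j\to\infty}s_j(G)\,j^{r/(n-1)}=\Big(\frac1{(n-1)(2\pi)^{n-1}}\int_\Sigma\int_{|\xi'|=1}\operatorname{tr}|g^0(x',\xi')|^{(n-1)/r}\,d\omega\,dx'\Big)^{r/(n-1)}.$$

*Proof.* For $C^\infty$ polyhomogeneous symbol-kernels this formula is [G84], Theorem 4.10. It therefore holds for the operators $G^{(k)}$ obtained by replacing each $\tilde g$ with a mollification $\tilde g^0_k$ of $\tilde g^0$ in $x'$.

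Along a subsequence, the boundary symbol operators converge almost everywhere in $\mathfrak C_2$. By (6.1) and the Laguerre expansion, their $s$-numbers decrease rapidly, uniformly in $k$, $x'$ and $|\xi'|=1$. So the constants for $G^{(k)}$ converge to the stated one. By (1.1), it remains to show that
$$\lim_{k\to\infty}\ \limsup_{t\to0}\ t^{d/r}\mathcal N\big(t;\operatorname{OPG}(\tilde g-\tilde g_k^0)\big)=0.\tag{6.2}$$

Let $\Delta_l$ be the dyadic pieces of this operator. Lemma 6.1 applies to them uniformly in $k$. By Plancherel's theorem and homogeneity,
$$\|\Delta_l\|_{\mathfrak C_2}^2\le C(\eta_k+o(1))\,2^{l(d-2r)}\quad\text{for }l\to\infty,$$
where
$$\eta_k=\iint_{|\xi'|=1}\|\tilde g^0-\tilde g_k^0\|_{L_2}^2\,d\omega\,dx'\to0 .$$

For small $t$ choose $L$ with $2^{-Lr}\asymp t$ and $\sum_{l>L}\|\Delta_l\|\le t/3$. Fix $M\in\mathbb N$ and $0<q<\min(1,d/r)$. Estimate $\sum_{l\le L-M}\Delta_l$ in $\mathfrak C_q$, and $\sum_{L-M<l\le L}\Delta_l$ in $\mathfrak C_2$. By (1.1), the upper limit in (6.2) is at most
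$$C2^{-M(d-rq)}+C_M\eta_k .$$
Let $k\to\infty$, and then $M\to\infty$. ∎
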